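\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fail}{\textsc{fail}}
\newcommand{\again}[2]{\medskip\noindent\textbf{Lemma \ref{#1}.} \textit{#2}}

\begin{document}
\title{Succinct Exact Sampling of Spanning Trees,\\ Determinantal Processes and Matroid Bases on Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braverman, Ostrovsky and Zaniolo showed that $k$ uniform items can be drawn from a sliding window with no error in the distribution and with memory that is small in every execution. Many useful samples are not uniform. In a random spanning tree or a volume sample, the chance of an item depends on all the other items, including those that the algorithm has discarded. We ask whether such samples can still be exact and succinct.

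We show that they can, for \emph{every} strongly Rayleigh distribution on $k$-sets. For windows of at most $n$ items our algorithm always uses $k\cdot\mathrm{polylog}(n)$ words, times the logarithm of the weight range. It reports failure with a prescribed small probability, and otherwise its output has exactly the required distribution. In particular, an exactly uniform spanning tree of a sliding window of edges can be drawn in worst-case semi-streaming memory. For a uniform basis of an \emph{arbitrary} matroid of rank $k$ we use $k^2\,\mathrm{polylog}(n)$ words. Samples from disjoint windows are independent. We also prove that the option to report failure cannot be removed in this generality.
\end{abstract}

\section{Introduction}

A streaming algorithm reads items $p_1,p_2,\dots$ once and has too little memory to keep them. In the \emph{sliding window} model it answers questions about recent items only. A \emph{sequence-based} window holds the last $n$ items. A \emph{timestamp-based} window holds the items that arrived during the last $t_0$ time units, and $n$ then denotes an upper bound on their number. In both cases the window is a suffix of length at most $n$. Our algorithms accept any such suffix at query time.

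\subsection{Questions posed and our results}

Let the items come from a finite universe $U$. Give each $k$-subset $S\subseteq U$ a weight $w(S)\ge0$, not all zero, and put
\[
g(x)=\sum_{S}w(S)\prod_{e\in S}x_e .
\]
For a window $W$, we want to draw a set $I$ of $k$ positions of $W$, with their items, with probability
\[
\mu_W(I)\ \propto\ w(\{p_i:i\in I\}).
\]
Sets that repeat an element have weight zero. We consider two families of weights.
\begin{itemize}
\item The weights are \emph{strongly Rayleigh} if $g$ has no zero with all coordinates in the open upper half plane \cite{BBL}. Examples are uniform and weighted $k$-subsets, spanning trees, and determinantal processes of fixed size.
\item The weights are \emph{matroidal} if $w$ is the indicator of the bases of a matroid of rank $k$.
\end{itemize}
The \emph{range} $\Gamma$ is the $k$-th root of the ratio between the largest and smallest nonzero weights. Thus $\Gamma=1$ for unweighted spanning trees and for matroids.

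An \emph{exact sampler} with parameter $\delta$ satisfies the following for every fixed stream and every window of positive total weight. It returns \fail{} with probability at most $\delta$, and conditioned on not doing so its output has law exactly $\mu_W$. Jayaram, Woodruff and Zhou call such samplers truly perfect \cite{JWZ}.

\subsubsection{Historic perspective on exact sampling on streams}

Reservoir sampling \cite{Vitter} solves the uniform case when nothing expires. Babcock, Datar and Motwani \cite{BDM} extended it to sliding windows, with memory that is small in expectation. On a long stream an expected bound is eventually exceeded. Braverman, Ostrovsky and Zaniolo \cite{BOZ} therefore asked which sampling problems have \emph{succinct} ($S^3$) algorithms, whose memory bound holds in the worst case and whose samples from disjoint windows are independent. They solved the uniform case, with $O(k)$ words for sequence-based windows and $O(k\log n)$ words for timestamp-based windows. Later work treats a single element drawn according to a function of its frequency \cite{JWZ,PW}.

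For correlated $k$-sets, the closest results are offline. They first draw independent items and then select the $k$-set among them. Derezi\'nski, Warmuth and Hsu \cite{DWH} and Derezi\'nski \cite{Der} do this exactly for determinantal distributions, with order $k^2$ draws. For spanning trees, that is as large as a complete graph. Barthelm\'e, Tremblay and Amblard \cite{BTA} need only $O(k\log k)$ draws for a projection determinantal process, but they use its exact kernel, which for spanning trees determines the graph. Anari, Liu and Vuong \cite{ALV}, following \cite{AD}, reach $\widetilde O(k)$ draws for all strongly Rayleigh distributions. Their method runs a Markov chain, and its output is only approximately distributed.

\subsubsection{Our contribution}

We obtain zero error, near-linear size and a worst-case memory bound together, on sliding windows. Theorem \ref{th:main} gives exact samplers that use, in every execution,
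\[
\begin{array}{ll}
O\big(k\log(n\Gamma)\log^4 n\,\log(1/\delta)\big)\text{ words}&\text{for strongly Rayleigh weights},\\[3pt]
O\big(k^2\log^5 n\,\log(1/\delta)\big)\text{ words}&\text{for matroidal weights}.
\end{array}
\]
The answer itself has $k$ items, so the first bound is optimal up to its logarithmic factors. We know of no earlier exact sampler for spanning trees with worst-case subquadratic memory, even when no edge ever expires.

The result has three limitations. First, unlike the samplers of \cite{BOZ}, ours may report failure. Lemma \ref{lm:lower} shows that this is unavoidable: without it, linear memory is needed even for $k=1$. Second, we bound memory and not time. Two steps use exhaustive computation, and we do not obtain polynomial running time. Third, we do not know whether $k^2$ is the right order for general matroids.

\subsection{The sampling method -- high-level ideas}

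A deterministic summary assigns each item a score that bounds its importance relative to the items after it. Scores fall as new items arrive, and their sum is small. We draw items independently in proportion to their scores. Keeping each item with a decaying probability would do this in small expected memory, but a cap on the memory introduces a bias, because a stored item makes an overflow more likely. We remove the bias by asking whether an overflow would have occurred had the coin of the selected item been tossed afresh. A few stored positions suffice to answer this.

We then run the chain of \cite{AD,ALV} for $O(\log k)$ rounds. Each round pools fresh draws with the current $k$-set, selects a new $k$-set from the pool, and leaves the rest of the pool over. We keep these leftovers. Conditioned on them, the law of the final set $B$ is the target law multiplied by a function $h(B)$, and $h$ can be computed from the leftovers alone.

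The main step is to prove that $h$ is nearly constant on \emph{all} $k$-sets of the window, including sets of discarded items. This holds whenever the leftovers pass a test that the algorithm can perform. The proof shows that each round shrinks the squared gradient of $\ln h$ by a factor of four. One rejection step then cancels $h$ exactly.

\subsection{Related work}

Correcting a finite run of a Markov chain by rejection is the idea of Fill's interruptible algorithm \cite{Fill}. Fill uses a monotone coupling, whereas our bound on $h$ comes from the entropy inequality of Cryan, Guo and Mousa \cite{CGM}. Our treatment of overflows is a discrete form of the Mecke identity for Poisson processes.

The summary is built from known ideas: merge-and-reduce \cite{BS}, its use for sliding-window graph sparsifiers \cite{CMS}, and online and reverse online leverage scores \cite{CMP,BDMMUWZ}. Sampling in matroids goes back to Karger \cite{Karger}. Sparsification and Chernoff bounds for hyperbolicity cones appear in \cite{Saunderson,SZ}. We prove the form that we need by the method of Ahlswede and Winter \cite{AW}.

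\subsection{Roadmap and notations}

Section \ref{sec:summary} builds the summary, Section \ref{sec:draw} draws single items, and Section \ref{sec:sets} turns the draws into an exact $k$-set. Section \ref{sec:apps} gives applications. Proofs of the lemmas are in the appendix.

We assume $n\ge\max(2,k)$ and $0<\delta\le1/2$. Elements that lie in no set of positive weight can be dropped on arrival, so we assume there are none. A word holds an item, a position with its timestamp, or an integer of $O(\log n)$ bits. We count the memory kept between arrivals. The algorithm knows $g$ and may toss fresh coins of any specified bias; it has no random oracle. In a timestamp-based window, a stored position is compared with the start of the window through its timestamp.

We write $\one_e$ for the unit vector of $e\in U$ and $x_{i,\tau}=\one_{p_i}+\dots+\one_{p_\tau}$.

\section{A Deterministic Summary of the Window}\label{sec:summary}

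\subsection{Notations}

We attach a closed convex cone $\K\supseteq\mathbb R^U_{\ge0}$ to the weights. For strongly Rayleigh weights, $\K$ is the closure of the connected component of $\{x\in\mathbb R^U:g(x)\ne0\}$ that contains the all-ones vector. For matroidal weights,
\[
\K=\{x: x(U\setminus F)\ge0\text{ for every hyperplane }F\},
\]
where $x(A)=\sum_{e\in A}x_e$ and a hyperplane is a flat of rank $k-1$. We write $x\preceq y$ if $y-x\in\K$. The \emph{capacity} of $e$ in a vector $x\ge0$ is
\[
c_x(e)=\max\{r: r\one_e\preceq x\}.
\]
It is finite (see the appendix), homogeneous in $x$, and monotone under $\preceq$. For spanning trees it is the effective conductance between the endpoints of $e$.

A \emph{token} $t$ is a vector $v_t=\omega_t\one_e$ with $\omega_t\ge0$. For a list $T$ of tokens put $v(T)=\sum_{t\in T}v_t$ and $Z(T)=g(v(T))$. Subsets of a list always mean subsets of its places, and $+$ denotes concatenation. Since $g$ is multi-affine and homogeneous, $Z(T)$ is the sum of $Z(B)$ over the $k$-subsets $B$ of $T$. If $Z(T)>0$, then
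\[
\mu_T(B)=Z(B)/Z(T)
\]
is a distribution on these subsets. We use three parameters:
\[
\sigma=\big\lceil k\big(1+\ln(\Gamma(4n^2+k))\big)\big\rceil,\qquad
(\ell,D)=\begin{cases}(\ln k,\ 1)&\text{strongly Rayleigh},\\ (k\ln(4n^2+1),\ k)&\text{matroidal}.\end{cases}
\]
The next lemma lets us treat the two families together.

\begin{lemma}\label{lm:cone}
The following hold for both families.
\begin{enumerate}
\item[(a)] If $x,y\ge0$, $x\preceq y$ and $g(x)>0$, then $g(y)>0$.
\item[(b)] Let $e_1,\dots,e_m\in U$ with $m\le4n^2$, and let $x_i=\one_{e_1}+\dots+\one_{e_i}$. Then $\sum_i1/c_{x_i}(e_i)\le\sigma$.
\item[(c)] Let $x\ge0$ have at most $4n^2$ nonzero coordinates. Let $X_1,\dots,X_N\ge0$ be i.i.d.\ vectors with mean $x/N$ and $X_i\preceq\rho x$, where $\rho\ge1/N$. For $0<\epsilon<1$, we have $(1-\epsilon)x\preceq\sum_iX_i\preceq(1+\epsilon)x$ except with probability $2e^{\ell-\epsilon^2/(3\rho)}$.
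\item[(d)] Let $Z(T)>0$, and let $t$ be a further token with $Dv_t\preceq\eta\,v(T)$, where $\eta>0$. Let $h$ be a positive function on the $k$-subsets of $T+t$ that changes by a factor of at most $\theta$ when one token is exchanged. Then
\[
\sum_{B\ni t}Z(B)h(B)\le\theta\eta\sum_{B\subseteq T}Z(B)h(B).
\]
\end{enumerate}
\end{lemma}

\subsection{Scores}

\begin{lemma}\label{lm:summary}
A deterministic algorithm with $O(\sigma(\ell+\log n)\log^3n)$ words maintains a weighted subsequence of the stream with the following property. At every time $\tau$ and for each of the last $n$ positions $i$, the sum $y_{i,\tau}$ of the stored weighted items at positions at least $i$ satisfies
\[
\tfrac12x_{i,\tau}\preceq y_{i,\tau}\preceq2x_{i,\tau}.
\]
\end{lemma}

For $i\le\tau<i+n$, the \emph{score} of position $i$ at time $\tau$ is
\[
a_\tau(i)=\big\lceil 2n/c_{y_{i,\tau}}(p_i)\big\rceil .
\]
It can be computed from the summary, $i$ and $p_i$, and it does not depend on any coin.

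\begin{lemma}\label{lm:scores}
The scores are integers in $[1,4n]$. For $i\le\tau\le\tau'<i+n$,
\[
a_{\tau'}(i)\le5a_\tau(i),\qquad \frac{\one_{p_i}}{a_\tau(i)}\preceq\frac{x_{i,\tau}}n .
\]
At any time, the scores of the last $n$ positions sum to at most $5n\sigma$.
\end{lemma}

\section{$\mathbf{S}^3$ Algorithm for a Single Weighted Draw}\label{sec:draw}

Put $\alpha=1/(25n\sigma)$ and $C=\lceil\log_2n\rceil+2$. Position $i$ has $20n$ \emph{slots} $(i,u)$, $1\le u\le20n$, ordered lexicographically. Each slot is \emph{marked} independently with probability $\alpha$ when its item arrives. Slot $(i,u)$ is \emph{alive} at time $\tau\in[i,i+n)$ if $u\le5a_{\tau'}(i)$ for all $\tau'\in[i,\tau]$. Whether a slot is alive does not depend on the marks.

We store at most $C$ slots with their items, and two positions $b_C,b_{C+1}$, initially $0$. At time $\tau$ we update the summary and delete the stored slots that are no longer alive. Then we process each marked, alive slot of position $\tau$ in order:
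\begin{enumerate}
\item Store the slot, together with a copy of the current value of $b_C$.
\item For $m\in\{C,C+1\}$: if at least $m$ slots are stored, replace $b_m$ by the maximum of $b_m$ and the position of the $m$-th newest stored slot.
\item If $C+1$ slots are stored, evict the oldest.
\end{enumerate}

To answer a query for the window $[s,\tau]$, list the stored slots at positions at least $s$, and choose one of $C$ places in this list uniformly. Return $\bot$ if that place is empty, or if it holds a slot $(i,u)$ with $u>a_\tau(i)$. Otherwise toss a fresh coin that shows heads with probability $\alpha$.
\begin{itemize}
\item On heads, return $i$ if $b_C<s$.
\item On tails, return $i$ if both $b_{C+1}$ and the copy stored with the slot are less than $s$.
\end{itemize}
In the remaining cases return $\bot$.

\begin{lemma}\label{lm:draw}
For every window $[s,\tau]$ there is a number
\[
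\beta\in\Big[\frac1{50n\sigma C},\ \frac1{25n\sigma C}\Big]
\]
such that each $i\in[s,\tau]$ is returned with probability exactly $\beta a_\tau(i)$. The answer depends only on the stream, the marks at positions in the window, and the coins of the query.
\end{lemma}

A draw uses $O(\log n)$ words in addition to the summary, which all draws share. The algorithm does not know $\beta$ and will not need it.

\section{$\mathbf{S}^3$ Algorithm for Correlated $k$-Sets}\label{sec:sets}

\subsection{Notations}

Fix the window $W=[s,\tau]$, and write $x=x_{s,\tau}$ and $y=y_{s,\tau}$. By Lemma \ref{lm:cone}(a), $g(x)>0$ exactly when $g(y)>0$, so a window of total weight zero can be recognized. Assume $g(x)>0$.

We regard a draw $i$ as the token $v_i=\one_{p_i}/a_\tau(i)$, and $\bot$ as the zero token. From now on, tokens are of these forms. Let $\pi$ be the law of a draw. For a list $T$, let $\pi(T)$ be the product of the probabilities of its entries. Lemmas \ref{lm:scores} and \ref{lm:draw} give
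\begin{equation}\label{eq:token}
v_t\preceq x/n\ \text{ for every token }t,\qquad \E_{t\sim\pi}\,v_t=\beta x .
\end{equation}
For a list $B$ of $k$ positions the scores cancel:
\begin{equation}\label{eq:target}
\pi(B)Z(B)=\beta^k\,w(\{p_i:i\in B\}).
\end{equation}

Call a list $R$ \emph{good} if $v(R)\succeq(32D/n)\,y$. The algorithm can test this. A good list satisfies $v(R)\succeq(16D/n)\,x$, and hence
\begin{equation}\label{eq:good}
Z(R)>0,\qquad Dv_t\preceq\tfrac1{16}v(R)\ \text{ for every token }t .
\end{equation}
This includes the tokens of items that are no longer stored. Finally, put
\[
L=1+\lceil2\log_2k\rceil,\qquad m_0=\lceil128D+12(\ell+\ln(8L))\rceil,\qquad N=200\,\sigma Cm_0 .
\]

\subsection{Sample generation}

One \emph{trial} uses $LN+k$ independent draws. It has rounds $j=1,\dots,L$, each of which forms a list $T_j$ of length $N+k$.
\begin{enumerate}
\item The list $T_1$ consists of $N+k$ draws. If $Z(T_1)=0$, return \fail.
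\item For $j>1$, put the entries of $B_{j-1}$ at a uniformly random ordered $k$-tuple of distinct places of $T_j$. Fill the other places with $N$ fresh draws.
\item In every round, select $k$ places according to $\mu_{T_j}$. Let $B_j$ list their entries in random order, and let $R_j$ list the other $N$ entries in their original order.
\end{enumerate}
The leftovers $R_1,\dots,R_L$ define functions on lists $B$ of at most $k$ tokens:
\[
h_1(B)=\frac1{Z(R_1+B)},\qquad h_j(B)=\E_{B'\sim\mu_{R_j+B}}\,h_{j-1}(B').
\]
They do not depend on the order of $B$. They are defined when $Z(B)>0$, and for all $B$ when the leftovers are good.

The trial returns \fail{} unless every $R_j$ is good. If they all are, it returns $B_L$ with probability
\begin{equation}\label{eq:accept}
\frac{h_L(\emptyset)}{2\,h_L(B_L)},
\end{equation}
and \fail{} otherwise. The next three lemmas give the bias of the chain, show that it is small, and show that the trial often succeeds.

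\begin{lemma}\label{lm:law}
Let $B$ be a list of $k$ tokens with $Z(B)>0$, and let $r_1,\dots,r_j$ be lists of $N$ tokens. With $h_j$ computed from $r_1,\dots,r_j$,
\[
P(B_j=B,\ R_1=r_1,\dots,R_j=r_j)=\binom{N+k}k\,\pi(B)Z(B)\,h_j(B)\prod_{i=1}^j\pi(r_i).
\]
\end{lemma}

\begin{lemma}\label{lm:flat}
If $R_1,\dots,R_L$ are good, then $|\ln h_L(B)-\ln h_L(\emptyset)|\le1/9$ for every list $B$ of at most $k$ tokens.
\end{lemma}

\begin{lemma}\label{lm:likely}
With probability at least $1/2$, we have $Z(T_1)>0$ and all of $R_1,\dots,R_L$ are good.
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{th:main}
For sequence-based and timestamp-based windows of at most $n$ items, there is an exact sampler whose memory in every execution is
\begin{enumerate}
\item $O(k\log(n\Gamma)\log^4n\,\log(1/\delta))$ words for any strongly Rayleigh weights;
\item $O(k^2\log^5n\,\log(1/\delta))$ words for the bases of any matroid of rank $k$.
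\end{enumerate}
Its answers on pairwise disjoint windows are independent.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:flat}, the number (\ref{eq:accept}) lies in $[1/3,1]$, so it is a valid probability. By Lemma \ref{lm:likely}, a trial succeeds with probability at least $1/6$.

Multiply the formula of Lemma \ref{lm:law} by (\ref{eq:accept}) and sum over good leftovers. The factor $h_L(B)$ cancels, and
\[
P(\text{the trial returns }B)=\pi(B)Z(B)\cdot\frac12\binom{N+k}k\sum_{r_1,\dots,r_L\text{ good}}h_L(\emptyset)\prod_{i=1}^L\pi(r_i).
\]
The sum does not depend on $B$. By (\ref{eq:target}), the set returned by a successful trial has law exactly $\mu_W$. We run $\lceil6\ln(1/\delta)\rceil$ independent trials and return the first success. This preserves the law and fails with probability at most $\delta$.

The draws of one trial occupy $O(LNC)=O(\sigma(D+\ell+\log n)\log^3n)$ words, and the summary obeys the same bound. Substituting $\sigma$, $D$ and $\ell$ gives the two estimates. They hold for every outcome of the coins.

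The summary is deterministic. By Lemma \ref{lm:draw}, queries on disjoint windows depend on disjoint sets of marks and on fresh coins, so their answers are independent.
\end{proof}

\begin{lemma}\label{lm:lower}
For every odd $n\ge3$ there are strongly Rayleigh weights with $k=1$, $|U|\le n$ and $\Gamma\le2$ for which an exact sampler that never fails needs $(n-1)/2$ bits in the worst case, even if nothing expires.
\end{lemma}

\section{Applications}\label{sec:apps}

For real vectors $u_e$, the polynomial $\det(zI+\sum_ex_eu_eu_e^\top)$ has no zero with all variables in the upper half plane. Each of its nonzero coefficients as a polynomial in $z$ has the same property \cite{BBL}. This gives the following instances of Theorem \ref{th:main}.

For spanning trees, take the $u_e$ to be the weighted incidence vectors of the edges and apply the matrix-tree theorem.

\begin{corollary}
Let the stream consist of edges on $V$ vertices, with integer weights in $[1,M]$. There is an exact sampler for a spanning tree of the window, drawn in proportion to the product of its edge weights, that uses $O(V\log(nM)\log^4n\,\log(1/\delta))$ words in the worst case.
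\end{corollary}

Taking $n$ to be the length of the stream gives a one-pass algorithm for ordinary graph streams. It uses semi-streaming memory when $n$ and $M$ are polynomial in $V$.

In volume sampling, also called a $k$-DPP, the weight of $k$ vectors is their Gram determinant. For integer vectors of length at most $M$, a nonzero weight lies in $[1,M^{2k}]$.

\begin{corollary}
For a stream of vectors in $\mathbb Z^d$ of length at most $M$, and any $k\le d$, there is an exact volume sampler for the window that stores $O(k\log(nM)\log^4n\,\log(1/\delta))$ vectors and counters in the worst case.
\end{corollary}

Suppose that $k=d$, that the window has full rank, and that each vector carries a response value. Solving the $d$ equations of a volume sample gives an unbiased estimate of the least squares solution \cite{DW}. Our sampler therefore gives, conditioned on success, an exactly unbiased estimate for the current window. An approximate sampler would not guarantee this.

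Finally, take $u_e$ to be multiples of distinct unit vectors and label items by their positions modulo $n$. This gives samples without replacement in which a $k$-set is drawn in proportion to the product of its item weights. With equal weights it is the problem of \cite{BOZ}, for which their algorithms remain smaller and never fail.

\newpage
\begin{center}\textbf{APPENDIX}\end{center}

\again{lm:cone}{Properties (a)--(d) hold for both families.}

\begin{proof}[Proof for strongly Rayleigh weights]
We use four known facts.
\begin{itemize}
\item The cone $\K$ is convex and contains the nonnegative orthant. The polynomial $g$ is positive on its interior and zero on its boundary. For $x$ in the interior and any real $y$, the roots $\lambda_1(y),\dots,\lambda_k(y)$ of $r\mapsto g(rx-y)$ are real, and they are all nonnegative exactly when $y\in\K$ \cite{Garding}.
\item For $x$ in the interior and any real $y,z$, there are real symmetric $k\times k$ matrices $Y,Q$ with $g(rx+ay+bz)=g(x)\det(rI+aY+bQ)$ for all $r,a,b$ \cite{LPR}.
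\item The sets of positive weight are the bases of a matroid \cite{COSW}.
\item Let $B$ have a strongly Rayleigh law on $k$-sets. Its laws conditioned on $t\in B$ and on $t\notin B$ can be coupled so that the two sets differ by one exchange \cite{FM}, \cite[Proposition 2.2]{PP}.
\end{itemize}

(a) A vector $x\ge0$ has $g(x)>0$ exactly when it is interior to $\K$. Adding an element of $\K$ preserves this.

For such an $x$, the function $g(x-r\one_e)=g(x)-r\,\partial_eg(x)$ is affine in $r$, so
\begin{equation}\label{eq:cap}
1/c_x(e)=\partial_eg(x)/g(x).
\end{equation}
At the all-ones vector $\one$ the right side is positive. By monotonicity, all capacities are finite.

(b) Call $i$ \emph{new} if $e_i$ is not spanned by $e_1,\dots,e_{i-1}$. There are at most $k$ new indices, and each contributes at most $1$. Extend the new elements to a basis $S_0$. Let $J_i$ be $S_0$ without the new elements among $e_1,\dots,e_i$, and let $z_i=x_i+\one_{J_i}$. Thus $z_0=\one_{S_0}$. We have $z_i=z_{i-1}$ if $i$ is new, and $z_i=z_{i-1}+\one_{e_i}$ otherwise.

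Let $i$ not be new. The support of $x_i$ has rank $k-|J_i|$, so every basis in the support of $z_i$ contains $J_i$. Therefore both $g$ and $\partial_{e_i}g$ at $x_i+\xi\one_{J_i}$ equal $\xi^{|J_i|}$ times their values at $z_i$. By (\ref{eq:cap}), the capacity of $e_i$ in $x_i+\xi\one_{J_i}$ equals $c_{z_i}(e_i)$ for all $\xi>0$. Since $\K$ is closed, $c_{x_i}(e_i)\ge c_{z_i}(e_i)$. Hence
\[
\frac1{c_{x_i}(e_i)}\le\frac{\partial_{e_i}g(z_i)}{g(z_i)}=1-\frac{g(z_{i-1})}{g(z_i)}\le\ln\frac{g(z_i)}{g(z_{i-1})}.
\]
These terms sum to $\ln(g(z_m)/g(z_0))\le k\ln(\Gamma(m+k))$.

(c) First let $x$ be interior to $\K$. Fix a real $\vartheta\ne0$, and put $\Phi(y)=\sum_je^{\vartheta\lambda_j(y)}$ and $\phi=(e^{\vartheta\rho}-1)/\rho$. The function $\Phi$ is smooth, because it is a contour integral of $e^{\vartheta r}\,\partial_r\ln g(rx-y)$.

Let $0\preceq z\preceq\rho x$, and take the matrices $Y,Q$ for $y,z$. Then $\Phi(y+bz)=\operatorname{tr}e^{\vartheta(Y+bQ)}$, and the eigenvalues of $Q$ lie in $[0,\rho]$. By convexity, $I+\phi Q-e^{\vartheta Q}$ is positive semidefinite. The Golden--Thompson inequality gives
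\[
\Phi(y+z)\le\operatorname{tr}(e^{\vartheta Y}e^{\vartheta Q})\le\Phi(y)+\phi\operatorname{tr}(e^{\vartheta Y}Q)=\Phi(y)+\frac\phi\vartheta\langle\nabla\Phi(y),z\rangle .
\]
The right side is affine in $z$. Also $\langle\nabla\Phi(y),x\rangle=\vartheta\Phi(y)$, since $\lambda_j(y+bx)=\lambda_j(y)+b$. Hence $\E\,\Phi(y+X_i)\le(1+\phi/N)\Phi(y)$, and so $\E\,\Phi(\sum_iX_i)\le ke^\phi$.

Choose $e^{\vartheta\rho}=1\pm\epsilon$ and apply Markov's inequality. The probability of a root above $1+\epsilon$, or of a root below $1-\epsilon$, is at most
\[
k\exp\Big(\frac{\pm\epsilon-(1\pm\epsilon)\ln(1\pm\epsilon)}\rho\Big)\le ke^{-\epsilon^2/(3\rho)}
\]
with the respective sign. This proves (c) for interior $x$.

For general $x$, apply this to $x+\xi\one$ and $X_i+(\xi/N)\one$, which is allowed because $\rho\ge1/N$. As $\xi\downarrow0$ the resulting events decrease to the required one, because $\K$ is closed.

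(d) Let $v_t=\omega_t\one_e$ with $\omega_t>0$; a zero token needs no proof. By (\ref{eq:cap}),
\[
\sum_{B\ni t}Z(B)=\frac{\omega_t}{c_{v(T)}(e)}\,Z(T)\le\eta Z(T).
\]
The law $\mu_{T+t}$ is strongly Rayleigh, since its polynomial comes from $g$ by a nonnegative linear substitution. The coupling gives $\E[h\mid t\in B]\le\theta\,\E[h\mid t\notin B]$. Multiply the two inequalities.
\end{proof}

\begin{proof}[Proof for matroidal weights]
Here $c_x(e)$ is the minimum of $x(U\setminus F)$ over the hyperplanes $F$ that miss $e$. Such a hyperplane exists because $e$ is not a loop.

(a) For $x\ge0$, we have $g(x)>0$ exactly when $x(U\setminus F)>0$ for every hyperplane $F$.

(b) Place $e_1,e_2,\dots$ in numbered classes, each in the first class whose current members do not span it. Each class receives at most $k$ entries. If $e_i$ enters class $j$, then each of the first $j$ classes now spans $e_i$. A hyperplane that misses $e_i$ thus misses a member of each of them, so $c_{x_i}(e_i)\ge j$. The sum is at most $k(1+\ln m)$.

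(c) The $X_i$ are supported in the support of $x$. A hyperplane meets that support in a flat of the restricted matroid, spanned by fewer than $k$ elements. There are at most $(4n^2+1)^k=e^\ell$ such flats. Apply the scalar Chernoff bound to $\sum_iX_i(U\setminus F)$ for each of them.

(d) Let $v_t=\omega_t\one_e$, and let $B\ni t$ have $Z(B)>0$. The elements of $B-t$ span a hyperplane $F$ that misses $e$. Therefore
\[
\sum_{t'\in T\setminus B}Z(B-t+t')=\frac{Z(B)}{\omega_t}\,v(T)(U\setminus F)\ge\frac{Z(B)}{\omega_t}\,c_{v(T)}(e)\ge\frac k\eta\,Z(B).
\]
So $Z(B)h(B)\le(\theta\eta/k)\sum_{t'}Z(B-t+t')\,h(B-t+t')$. Sum over $B$. Each $k$-subset of $T$ occurs at most $k$ times on the right.
\end{proof}

\again{lm:summary}{A deterministic summary approximates every suffix of length at most $n$ within a factor of two.}

\begin{proof}
Put $H=\lceil\log_2n\rceil$, $\epsilon=1/(2H)$ and $\kappa=\lceil6\epsilon^{-2}(\ell+\ln(32n^2))\rceil$. We first prove a reduction step. Every sequence with positive integer weights of total $m\le4n^2$ has a subsequence with new positive integer weights such that
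\begin{itemize}
\item it has at most $4\kappa\sigma$ entries and total weight at most $2m$;
\item every suffix vector $x$ is replaced by a vector between $(1-\epsilon)x$ and $(1+\epsilon)x$.
\end{itemize}

Expand the sequence into $m$ copies of weight one. Let $c_i$ be the capacity of the element of copy $i$ in the suffix that starts at copy $i$. By Lemma \ref{lm:cone}(b), $\sum_i1/c_i\le\sigma$. Keep every copy with $c_i<\kappa$; there are at most $\kappa\sigma$ of them.

For the other copies put $m_i=\min(\lfloor c_i/\kappa\rfloor,m)$. Then $\sum_i1/m_i\le2\kappa\sigma+1\le M$, where $M=3\kappa\sigma$. Make $M$ independent picks. Each pick takes copy $i$, with weight $m_i$, with probability $1/(Mm_i)$, and takes nothing with the remaining probability.

Fix a suffix vector $x$, and let $x'$ be the part of it that was kept outright. For one pick, let $X$ be its contribution to this suffix plus $x'/M$. Then $\E X=x/M$ and $X\preceq(1/\kappa+1/M)x\preceq(2/\kappa)x$. By Lemma \ref{lm:cone}(c), this suffix is badly approximated with probability at most $1/(16n^2)$. So some suffix is badly approximated with probability at most $1/4$. The total weight has mean $m$, so it exceeds $2m$ with probability at most $1/2$. A valid subsequence therefore exists. The algorithm takes the lexicographically first one.

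Now cut the stream into epochs of $2^H$ items. A new item forms a block of height $0$. Within an epoch, two blocks of height $j-1$ are concatenated and reduced to one block of height $j$. We keep the blocks of the current epoch and the single block of the last completed epoch. These are $O(H)$ blocks, and they cover the last $n$ items.

By induction, a block of height $j$ has total weight at most $4^j\le4n^2$. It approximates each of its suffixes between the factors $(1-\epsilon)^j\ge1/2$ and $(1+\epsilon)^j\le2$. A suffix of the stream is a suffix of one block followed by whole blocks, so the approximations add. The memory is $O(H\kappa\sigma)$ words.
\end{proof}

\again{lm:scores}{The scores are bounded, grow by a factor of at most five, dominate their items, and have a small sum.}

\begin{proof}
Let $q_\tau(i)=1/c_{x_{i,\tau}}(p_i)$. It lies in $(0,1]$ and does not increase with $\tau$. Lemma \ref{lm:summary} gives
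\[
nq_\tau(i)\le a_\tau(i)\le\lceil4nq_\tau(i)\rceil .
\]
Hence $1\le a_\tau(i)\le4n$, and $a_{\tau'}(i)\le4nq_\tau(i)+1\le5a_\tau(i)$. The left inequality says that $1/a_\tau(i)\le c_{x_{i,\tau}}(p_i)/n$, which is the claimed domination. Finally, apply Lemma \ref{lm:cone}(b) to the last $n$ items, from newest to oldest. It gives $\sum_ia_\tau(i)\le4n\sigma+n\le5n\sigma$.
\end{proof}

\again{lm:draw}{Position $i$ is returned with probability exactly $\beta a_\tau(i)$.}

\begin{proof}
Fix $[s,\tau]$. The \emph{load} at a given moment is the number of marked, alive slots at positions at least $s$ that have been processed so far, whether stored or not.

A slot at a position at least $s$ is evicted only when $C+1$ such slots are stored. So until the load first reaches $C+1$, all the slots that it counts are stored. It follows that, for $m\in\{C,C+1\}$, we have $b_m\ge s$ exactly when the load has reached $m$. Older slots have no influence on these events, or on which slots at positions at least $s$ are stored. This proves the last sentence of the lemma.

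Call a marking \emph{calm} if its load stays below $C$ through time $\tau$. Within one time step the load is largest at the end. It is then a sum of independent indicators with mean at most $\alpha\cdot5\cdot5n\sigma=1$, by Lemma \ref{lm:scores}. It is at least $C$ with probability at most $1/C!\le2^{1-C}\le1/(2n)$. There are at most $n$ time steps, so $P(\text{calm})\ge1/2$.

Fix a slot $z=(i,u)$ with $i\in[s,\tau]$ and $u\le a_\tau(i)$. By Lemma \ref{lm:scores}, it is alive at all times in $[i,\tau]$. Suppose that $z$ is marked.

The test made on heads holds exactly when the marking is calm. Unmarking $z$ leaves the load unchanged before $z$ is processed and lowers it by one from then on. So the marking with $z$ unmarked is calm exactly when the load was below $C$ before $z$ and has never reached $C+1$. This is the test made on tails.

Either condition implies that $z$ is still stored, and its place is chosen with probability $1/C$. The probability of returning $i$ through $z$ is therefore
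\[
\frac\alpha C\Big(\alpha P(\text{calm}\mid z\text{ marked})+(1-\alpha)P(\text{calm}\mid z\text{ unmarked})\Big)=\frac\alpha C\,P(\text{calm}).
\]
Call this number $\beta$. It does not depend on $z$, and position $i$ has $a_\tau(i)$ such slots.
\end{proof}

\again{lm:law}{The joint law of $B_j$ and the leftovers is the stated product.}

\begin{proof}
Let $A=k!\binom{N+k}k$ be the number of ordered $k$-tuples of distinct places. Given $B$ and $r_j$, each such tuple determines a list $T$, by putting $B$ at these places and $r_j$ at the others. Every such list has $\pi(T)=\pi(B)\pi(r_j)$ and $Z(T)=Z(r_j+B)$. Given $T_j=T$, round $j$ selects this tuple with probability $Z(B)/(k!\,Z(T))$.

For $j=1$ we have $P(T_1=T)=\pi(T)$. Summing over the $A$ tuples gives the formula.

For $j>1$, sum over the ordered tuple of places that received $B_{j-1}$. Each $k$-subset $B'$ of $T$ arises from $k!$ tuples. By induction,
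\begin{align*}
&P(T_j=T,\ R_1=r_1,\dots,R_{j-1}=r_{j-1})\\
&\qquad=\frac{k!}A\binom{N+k}k\pi(T)\prod_{i<j}\pi(r_i)\sum_{B'\subseteq T}Z(B')h_{j-1}(B')
=\pi(T)Z(T)\,h_j(B)\prod_{i<j}\pi(r_i).
\end{align*}
Multiply by $Z(B)/(k!\,Z(T))$ and sum over the $A$ tuples.
\end{proof}

\again{lm:flat}{Good leftovers make $h_L$ nearly constant.}

\begin{proof}
We first recall the entropy inequality. In both families $g$ is strongly log-concave, and this property is preserved by nonnegative linear substitutions \cite{ALOV,BH}. So every $\mu=\mu_T$ is strongly log-concave. Let $\nu$ be a distribution supported in the support of $\mu$. Let $\Delta_i$ be the relative entropy of a uniformly random $i$-subset of a sample from $\nu$, with respect to the same for $\mu$. Cryan, Guo and Mousa \cite{CGM} prove that $\Delta_{i-1}\le(1-1/i)\Delta_i$ for $2\le i\le k$. Also $\Delta_0=0$. Hence
\begin{equation}\label{eq:cgm}
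k\Delta_1\le\Delta_k\le k(\Delta_k-\Delta_{k-1}).
\end{equation}

Put $f_j=\ln h_j$ and $d_j(B,t)=f_j(B)-f_j(B-t)$ for $t\in B$. Let
\[
\gamma_j=\max_B\sum_{t\in B}d_j(B,t)^2,
\]
where the maximum is over all lists of at most $k$ tokens. We prove by induction that
\[
|d_j(B,t)|\le1/9\quad\text{for all }B,t,\qquad\text{and}\qquad\gamma_j\le4^{1-j}k/81 .
\]

Fix $B$ and let $\mu=\mu_{R_j+B}$. Write $\mu[t]$ for the probability that place $t$ is selected. For $t\in B$, (\ref{eq:good}) and Lemma \ref{lm:cone}(d) with $h=1$ give $\mu[t]\le1/16$. For $j=1$ we have $d_1(B,t)=\ln(1-\mu[t])$, which proves both claims.

Let $j>1$, and let $\nu$ be proportional to $\mu\cdot h_{j-1}$. One exchange changes $h_{j-1}$ by a factor of at most $e^{2/9}<5/4$. So Lemma \ref{lm:cone}(d) gives $\nu[t]\le1/10$ for $t\in B$.

Removing $t$ from $B$ is the same as conditioning $\mu$ on not selecting $t$. Therefore
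\[
h_j(B-t)=h_j(B)\,\frac{1-\nu[t]}{1-\mu[t]},\qquad\text{and so}\qquad|d_j(B,t)|\le\tfrac{10}9\,\big|\nu[t]-\mu[t]\big|\le\tfrac19 .
\]
Next we use $q\ln(q/p)-q+p\ge(q-p)^2/(2\max(p,q))$. The left side, summed over all places with $q=\nu[t]$ and $p=\mu[t]$, equals $k\Delta_1$. Each summand is nonnegative. Keeping only the places of $B$ and using (\ref{eq:cgm}), we get
\begin{equation}\label{eq:first}
\sum_{t\in B}d_j(B,t)^2\le\frac{100}{81}\cdot\frac2{10}\cdot k\Delta_1\le\frac{\Delta_k}4 .
\end{equation}

It remains to bound $\Delta_k$. Draw a $k$-set $B'$, delete a uniformly random place $t$, and let $S=B'-t$. Let $\mu^S$ and $\nu^S$ be the conditional laws of $t$ given $S$. By the chain rule, $\Delta_k-\Delta_{k-1}$ is the mean under $\nu$ of the relative entropy of $\nu^S$ with respect to $\mu^S$.

Now $\nu^S$ is proportional to $\mu^Se^u$, where $u(t)=d_{j-1}(S+t,t)$ and $|u|\le1/9$. So this relative entropy equals
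\[
\E_{\nu^S}u+\ln\E_{\nu^S}e^{-u}\le\E_{\nu^S}(u+e^{-u}-1)\le\E_{\nu^S}u^2 .
\]
By (\ref{eq:cgm}),
\[
\Delta_k\le\E_{B'\sim\nu}\sum_{t\in B'}d_{j-1}(B',t)^2\le\gamma_{j-1}.
\]
With (\ref{eq:first}) this gives $\gamma_j\le\gamma_{j-1}/4$, which completes the induction.

Finally, remove the tokens of $B$ one at a time. Since $2^{L-1}\ge k^2$,
\[
|f_L(B)-f_L(\emptyset)|\le k\sqrt{\gamma_L}\le2^{1-L}k^{3/2}/9\le1/9 . \qedhere
\]
\end{proof}

\again{lm:likely}{All leftovers are good with probability at least $1/2$.}

\begin{proof}
In a given round, split $N$ of the fresh draws into groups $G_1,G_2$ of size $N/2$. Attach an independent uniform number $\xi_t\in[0,1]$ to each $t\in G_1$, and let $G_1'=\{t\in G_1:\xi_t>1/2\}$.

By (\ref{eq:token}), $v(G_1')$ is a sum of $N/2$ i.i.d.\ vectors, each $\preceq x/n$, with total mean $(N\beta/4)x$. Apply Lemma \ref{lm:cone}(c) with $\epsilon=1/2$ and $1/\rho=nN\beta/4\ge m_0$. Except with probability $2e^{\ell-m_0/12}\le1/(4L)$,
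\[
v(G_1')\succeq\frac{m_0}{2n}\,x\succeq\frac{64D}n\,x\succeq\frac{32D}n\,y ,
\]
so $G_1'$ is good. The same argument, with twice the mean, applies to $G_2$. With probability at least $1/2$, both lists are good in all $L$ rounds. In particular $Z(T_1)>0$ in that case.

We may generate the selection of round $j$ as follows. Decide the places of $G_1$ one at a time, selecting $t$ when $\xi_t$ is at most its conditional probability given the earlier decisions. Then complete the selection according to its conditional law.

If $G_2$ is good, each of these conditional probabilities is at most $1/16$. To see this, delete the earlier unselected tokens, and multiply the earlier selected tokens by a factor that tends to infinity. The resulting laws converge to the conditional law. Each list still contains $G_2$, so (\ref{eq:good}) and Lemma \ref{lm:cone}(d) with $h=1$ bound the probability of $t$ by $1/16$.

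Thus no place of $G_1'$ is selected. The list $R_j$ contains $G_1'$ and is therefore good.
\end{proof}

\again{lm:lower}{Without the answer \fail, linear memory is necessary.}

\begin{proof}
Let $n=2m+1$ and $U=\{0,\dots,m\}$, with $w(\{0\})=1$ and $w(\{j\})=1+2^{-j}$ for $j\ge1$. A linear form with positive coefficients is strongly Rayleigh.

Encode $A\subseteq\{1,\dots,m\}$ by $m$ items, of which the $j$-th is $j$ if $j\in A$ and $0$ otherwise. Consider the stream that consists of the code of $A$, the code of $A'$, and a final item $0$. The last position must be returned with probability
\[
\frac1{n+\xi_A+\xi_{A'}},\qquad\text{where }\xi_A=\sum_{j\in A}2^{-j}.
\]
The $2^m$ numbers $\xi_A$ are distinct, so these probabilities form a nonsingular Cauchy matrix.

Suppose the algorithm has at most $2^b$ states after the first $m$ items. Conditioning on this state writes the matrix as a sum of $2^b$ matrices of rank at most one. Hence $b\ge m$.
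\end{proof}

\end{document}
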